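\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\vu}{\vdash_{\mathsf{u}}}
\newcommand{\vt}{\vdash_{\mathsf{t}}}
\newcommand{\vb}{\vdash_{\beta}}
\newcommand{\wf}{~\mathsf{wf}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\trans}[1]{\llbracket #1 \rrbracket}
\newcommand{\join}{\mathrel{\downarrow}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sr}{\mathsf{r}}

\title{Untyped $\eta$-conversion in Pure Type Systems: failure of equivalence and of subject reduction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Untyped $\eta$-conversion in Pure Type Systems}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
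\keywords{Pure Type Systems, eta-conversion, judgmental equality, subject reduction}

\begin{document}

\maketitle

\begin{abstract}
A Pure Type System can compare types either by conversion on raw terms or by a typed equality judgment. For $\beta$ alone the two presentations are always equivalent, and both satisfy subject reduction. With $\eta$, the known proofs of equivalence assume normalization, and the general case has been open since the early 1990s. We show that the equivalence is false. In every system containing $\lambda U^-$, two terms of the same type are $\beta\eta$-convertible without being judgmentally equal, and with $*:*$ the two presentations do not type the same terms. We also give a functional system with six sorts whose untyped presentation satisfies neither strengthening nor subject reduction for $\eta$. Our main tool is an invariant of judgmental equality that needs no normalization. As in Felicissimo's \textsc{Dedukti} encodings, real computation is kept apart from administrative and hidden steps.
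\end{abstract}

\section{Introduction}
\label{sec:intro}

Every dependent type theory has to say when two types are equal. In the \textit{untyped} presentation, which is the usual one for Pure Type Systems (PTSs), equality is conversion between raw terms. In the \textit{typed} presentation it is a judgment $\Gamma\vdash M=N:A$, whose derivations only involve well-typed terms. The first is convenient for syntactic arguments and the second for building models, so one would like to move freely between them. When the only equation is $\beta$ this is always possible, as shown by Adams~\cite{adams} for functional PTSs and by Siles and Herbelin~\cite{siles} in general.

However, most proof assistants also have the $\eta$ rule, and with it raw terms are no longer confluent. Nederpelt's term~\cite{nederpelt} $\lambda x:A.(\lambda y:B.y)\,x$ reduces to $\lambda x:A.x$ by $\beta$ and to $\lambda y:B.y$ by $\eta$. Geuvers~\cite{geuvers92,geuvers93} recovered confluence on well-typed terms, strengthening and subject reduction for $\eta$ when the system is functional and normalizing. Under such hypotheses the two presentations are again equivalent~\cite{gw}. These works left two questions, which to our knowledge have remained open.
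\begin{enumerate}
\item Are the typed and untyped presentations with $\eta$ equivalent for every PTS?
\item Does the untyped presentation always satisfy strengthening and subject reduction for $\eta$?
\end{enumerate}

The closest result is due to Barthe and Coquand~\cite{bc}. From Hurkens' paradox~\cite{hurkens} they obtain a term $T$ such that $T$ and $f\,T$ are not $\beta$-convertible, but become so when the annotations of abstractions are erased. Untyped $\beta\eta$-conversion ignores these annotations, so the system with $*:*$ has a fixed point combinator for it, and is then not confluent by a theorem of Geuvers and Werner~\cite{gw}. This does not tell us whether $T=f\,T$ has a typed derivation using $\eta$. Indeed, it is not known whether judgmentally equal terms have a common reduct.

More recently, Carneiro, Coquand, Frabetti Mathieu, Lennon-Bertrand, Melli\`es and Weirich~\cite{carneiro} used a domain model to prove injectivity of products, and hence subject reduction, for the typed presentation with $*:*$ and $\eta$. They write that they do not expect it to be equivalent to the untyped one, but leave this unproved. The obstacle is that one needs an invariant of typed equality that separates two terms without normal form, both of which unfold to $f\,(f\,(\cdots))$.

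\subsection*{Our contribution}

We answer both questions negatively. In every PTS containing $\lambda U^-$, the terms $T$ and $f\,T$ are not judgmentally equal (Theorem~\ref{thm:equality}). It follows that with $*:*$ some term is typable only in the untyped presentation (Theorem~\ref{thm:typing}), and that in general this presentation is not even conservative over the typed one (Theorem~\ref{thm:conservativity}). We then exhibit a finite functional PTS in which a well-typed closed term $\eta$-reduces to an untypable one (Theorem~\ref{thm:sr}).

Our method has parallels in the work of Felicissimo~\cite{felicissimo} on encodings in \textsc{Dedukti}. He proves conservativity for non-normalizing systems by distinguishing the real redexes of the encoded system from administrative ones, which obey a simple discipline of arities, and by working up to the \textit{hidden} steps that take place in annotations. We make two similar distinctions, and adopt his term \textit{hidden}. First, we encode PTSs in a calculus of \textit{marked terms}, in which each annotation is replaced by its conversion class. This calculus is confluent on typed terms, whether or not they normalize, so judgmentally equal terms have a common reduct in it. Second, we use arities to isolate the real redexes of $T$, which lets us describe all its reducts.

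Some ingredients are borrowed from other work. The term $T$ is, up to presentation, the one of~\cite{bc}. The use of typing to relate the two annotations in Nederpelt's term is found in~\cite{geuvers92}, and the use of fixed points at the level of types to build counterexamples is found in~\cite{gw}.

\subsection*{Outline}

Section~\ref{sec:pts} defines the two presentations and collects the known results we use. Section~\ref{sec:marked} introduces marked terms and proves their confluence, and Section~\ref{sec:soundness} shows that they give a sound encoding of typed equality. The term $T$ and its reducts are studied in Section~\ref{sec:loop}. The first question is answered in Section~\ref{sec:equivalence} and the second in Section~\ref{sec:sr}.

\section{Pure Type Systems with $\eta$}
\label{sec:pts}

A PTS is given by a set of sorts $\mathcal S$, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\mathcal R\subseteq\mathcal S^3$. It is \textit{functional} if $\mathcal A$ and $\mathcal R$ are the graphs of partial functions. Its raw terms are
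\[
A,B,M,N ::= x \mid s \mid \Pi x:A.B \mid \lambda x:A.M \mid M\,N ,
\]
and $A\to B$ abbreviates a product whose variable is not used. The reductions
\[
(\lambda x:A.M)\,N \longrightarrow_\beta M\{N/x\}
\qquad\qquad
\lambda x:A.M\,x \longrightarrow_\eta M \quad (x\notin\FV(M))
\]
may be applied at any position. We write $\equiv$ for the equivalence they generate on raw terms, and $\equiv_\beta$ for the one generated by $\beta$ alone.

\begin{figure}[ht]
{\small
\begin{gather*}
\frac{}{-\wf}\qquad
\frac{\Gamma\vdash A:s\quad x\notin\Gamma}{\Gamma,x:A\wf}\qquad
\frac{\Gamma\wf\quad (s,s')\in\mathcal A}{\Gamma\vdash s:s'}\qquad
\frac{\Gamma\wf\quad x:A\in\Gamma}{\Gamma\vdash x:A}\\[1ex]
\frac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2}{\Gamma\vdash\Pi x:A.B:s_3}\qquad
\frac{\Gamma\vdash M:\Pi x:A.B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B\{N/x\}}\\[1ex]
\frac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x:A.M:\Pi x:A.B}
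\end{gather*}}
\caption{Rules shared by both presentations, where $(s_1,s_2,s_3)\in\mathcal R$}
\label{fig:common}
\end{figure}

\begin{figure}[ht]
{\small
\begin{gather*}
\frac{\Gamma\vdash M:A\quad\Gamma\vdash A=B:s}{\Gamma\vdash M:B}\qquad
\frac{\Gamma\vdash M=N:A\quad\Gamma\vdash A=B:s}{\Gamma\vdash M=N:B}\\[1ex]
\frac{\Gamma\vdash M:A}{\Gamma\vdash M=M:A}\qquad
\frac{\Gamma\vdash M=N:A}{\Gamma\vdash N=M:A}\qquad
\frac{\Gamma\vdash M=N:A\quad\Gamma\vdash N=N':A}{\Gamma\vdash M=N':A}\\[1ex]
\frac{\Gamma\vdash A=A':s_1\quad\Gamma,x:A\vdash B=B':s_2}{\Gamma\vdash\Pi x:A.B=\Pi x:A'.B':s_3}\qquad
\frac{\Gamma\vdash M=M':\Pi x:A.B\quad\Gamma\vdash N=N':A}{\Gamma\vdash M\,N=M'\,N':B\{N/x\}}\\[1ex]
\frac{\Gamma\vdash A=A':s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma,x:A\vdash M=M':B}{\Gamma\vdash\lambda x:A.M=\lambda x:A'.M':\Pi x:A.B}\\[1ex]
\frac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad\Gamma,x:A\vdash M:B\quad\Gamma\vdash N:A}{\Gamma\vdash(\lambda x:A.M)\,N=M\{N/x\}:B\{N/x\}}\\[1ex]
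\frac{\Gamma\vdash M:\Pi x:A.B\quad x\notin\Gamma}{\Gamma\vdash\lambda x:A.M\,x=M:\Pi x:A.B}
\end{gather*}}
\caption{Additional rules of the typed presentation, where $(s_1,s_2,s_3)\in\mathcal R$}
\label{fig:typed}
\end{figure}

The \textit{typed presentation} $\vt$ consists of the rules of Figures~\ref{fig:common} and~\ref{fig:typed}. The \textit{untyped presentation} $\vu$ consists of the rules of Figure~\ref{fig:common} and
\[
\frac{\Gamma\vdash M:A\qquad\Gamma\vdash B:s\qquad A\equiv B}{\Gamma\vdash M:B}\,.
\]
Replacing $\equiv$ by $\equiv_\beta$ in this rule gives the ordinary PTS, which we write $\vb$.

\begin{definition}[Equivalence]
The two presentations of a PTS are equivalent if, for all $\Gamma,M,N,A$,
\begin{description}
\item[(E1)] $\Gamma\vt M:A$ iff $\Gamma\vu M:A$, and
\item[(E2)] $\Gamma\vt M=N:A$ iff $\Gamma\vu M:A$, $\Gamma\vu N:A$ and $M\equiv N$.
\end{description}
\end{definition}

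\begin{proposition}[Known inclusions]\label{prop:inclusions}
In every PTS, the following hold.
\begin{enumerate}
\item The left-to-right implications of (E1) and (E2)~\cite{gw}.
\item If $\Gamma\vb M:A$ then $\Gamma\vt M:A$~\cite{adams,siles}.
\end{enumerate}
\end{proposition}

The first part is a direct induction on derivations. The second is the equivalence theorem for $\beta$, and does not use the typed $\eta$ rule.

A \textit{domain-free} term is built like a raw term, but with abstractions $\lambda x.M$. On such terms $\beta\eta$-reduction is confluent, as in the pure $\lambda$-calculus~\cite{barendregt,geuvers93}. Let $|M|$ be the domain-free term obtained by erasing the annotations of the abstractions of $M$. Products keep their domains.

\begin{lemma}[Erasure~\cite{geuvers93}]\label{lem:erasure}
$M\equiv N$ iff $|M|$ and $|N|$ are $\beta\eta$-convertible.
\end{lemma}
\begin{proof}
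Each step erases to a step or to an equality. Conversely, for $x\notin\FV(B)$ the term $\lambda x:A.(\lambda x:B.M)\,x$ reduces to both $\lambda x:A.M$ and $\lambda x:B.M$. So every term is convertible to the one in which all abstractions are annotated by a fixed sort, and domain-free steps lift to such terms.
\end{proof}

We call a term \textit{rigid} if it is a sort, a product, or a variable applied to $n\geq0$ arguments. Two rigid terms have the \textit{same shape} if they are the same sort, or both products, or have the same head variable and the same $n$. By Lemma~\ref{lem:erasure} and confluence, convertible rigid terms have the same shape and convertible components. This also holds for domain-free terms, and we use it freely.

\begin{proposition}[Basic properties~\cite{geuvers92,geuvers93}]\label{prop:basic}
In every PTS, $\vu$ satisfies weakening, substitution and subject reduction for $\beta$. Moreover, the following hold.
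\begin{enumerate}
\item Inversion: suppose $\Gamma\vu M:C$.
\begin{itemize}
\item If $M=x$, then $x:A\in\Gamma$ with $C\equiv A$.
\item If $M=s$, then $(s,s')\in\mathcal A$ with $C\equiv s'$.
\item Otherwise there are $A,B$ and $(s_1,s_2,s_3)\in\mathcal R$ with $\Gamma\vu A:s_1$ and $\Gamma,x:A\vu B:s_2$, and we are in one of the following cases:
\begin{itemize}
\item $M=\Pi x:A.B$ and $C\equiv s_3$;
\item $M=\lambda x:A.N$, with $\Gamma,x:A\vu N:B$ and $C\equiv\Pi x:A.B$;
\item $M=N\,N'$, with $\Gamma\vu N:\Pi x:A.B$, $\Gamma\vu N':A$, $\Gamma\vu B\{N'/x\}:s_2$ and $C\equiv B\{N'/x\}$.
\end{itemize}
\end{itemize}
\item Key lemma: if $B\equiv C$ with $C$ rigid, then $B\longrightarrow_\beta^*\lambda y_1:A_1\ldots\lambda y_k:A_k.B'\,N_1\cdots N_k$ for some $k\geq0$ and some $B'$ of the same shape as $C$.
\end{enumerate}
\end{proposition}

\begin{corollary}[Shape of types]\label{cor:shape}
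If $\Gamma\vu B:s$ and $B\equiv C$ with $C$ rigid, then there is $B'\equiv C$ of the same shape as $C$ with $\Gamma\vu B':s$.
\end{corollary}
\begin{proof}
The reduct given by the key lemma has type $s$. The type of an abstraction is convertible to a product, so $k=0$.
\end{proof}

\section{Confluence of marked terms}
\label{sec:marked}

Annotations are responsible for the failure of confluence, but we cannot erase them, since they are all that distinguishes the terms we want to separate. In this section we take a middle course: we keep each annotation, but only up to untyped conversion. We first define the calculus and a loose typing discipline for it, which is preserved by reduction (Proposition~\ref{prop:marked-sr}). We then show that this discipline suffices for confluence (Theorem~\ref{thm:confluence}).

\subsection{Marks and marked terms}

\begin{definition}[Marks]
A \textit{mark} is a $\beta\eta$-conversion class of domain-free terms over a single sort $\star$. We use $a,b$ for marks. The set $\FV(a)$ consists of the variables that are free in every representative of $a$.
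\end{definition}

Some representative of $a$ has exactly the free variables $\FV(a)$, because finitely many representatives always have a common reduct. The operations $a\{b/x\}$ and $\Pi x:a.b$ are well defined on marks, and the second is injective up to renaming of $x$.

\begin{definition}[Marked terms]
Marked terms are given, up to renaming of bound variables, by
\[
t,u,v ::= x\mid\star\mid\Pi x:t.u\mid\lambda x^a.t\mid t\,u .
\]
The free variables of $t$ include those of its marks. We write $[t]$ for the mark represented by $t$ once its own marks are erased. The substitution $t\{u/x\}$ acts on a mark $a$ of $t$ as $a\{[u]/x\}$. Reduction is the context closure of
\[
(\lambda x^a.t)\,u\longrightarrow_\beta t\{u/x\}
\qquad\qquad
\lambda x^a.t\,x\longrightarrow_\eta t\quad(x\notin\FV(t)),
\]
and $t\join u$ means that $t$ and $u$ have a common reduct.
\end{definition}

There are no steps inside marks, so the hidden steps of~\cite{felicissimo} have become equalities. If $t\longrightarrow t'$ then $[t]=[t']$ and $\FV(t')\subseteq\FV(t)$. Moreover $t\{u/x\}\longrightarrow t'\{u/x\}$ and $u\{t/x\}\longrightarrow^*u\{t'/x\}$, by steps of the same kind. For the last property, note that the marks of $u$ receive the same substitution on both sides.

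\subsection{Typing}

\begin{definition}[Type of a marked term]
Let $\Delta$ be a finite map from variables to marks. The mark $\ty_\Delta(t)$ is partially defined by the following equations, in which the bound variable $x$ is chosen fresh.
\begin{align*}
\ty_\Delta(y)&=\Delta(y)\\
\ty_\Delta(\star)&=\star\\
\ty_\Delta(\Pi x:t.u)&=\star&&\text{if $\ty_\Delta(t)$ and $\ty_{\Delta,x:[t]}(u)$ are defined}\\
\ty_\Delta(\lambda x^a.t)&=\Pi x:a.\ty_{\Delta,x:a}(t)\\
\ty_\Delta(t\,u)&=b\{[u]/x\}&&\text{if $\ty_\Delta(t)=\Pi x:a.b$ and $\ty_\Delta(u)=a$}
\end{align*}
We say that $t$ is \textit{typed} if $\ty_\Delta(t)$ is defined for some $\Delta$.
\end{definition}

The last equation is unambiguous by injectivity of products. Subterms of typed terms are typed. We do not ask marks to be well formed, and for this reason strengthening holds trivially, as the next lemma records. We write $\FV(\Delta)$ for the free variables of the marks in $\Delta$.

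\begin{lemma}\label{lem:marked-basic}~
\begin{enumerate}
\item Whether $\ty_\Delta(t)$ is defined, and its value, depend only on the restriction of $\Delta$ to $\FV(t)$. When it is defined, $\FV(\ty_\Delta(t))\subseteq\FV(t)\cup\FV(\Delta)$.
\item Suppose $\ty_{\Delta,x:a,\Delta'}(t)=b$ and $\ty_\Delta(u)=a$, where $x\notin\FV(\Delta)\cup\FV(a)$ and the variables declared in $\Delta'$ are not free in $u$. Then $\ty_{\Delta,\Delta'\{[u]/x\}}(t\{u/x\})=b\{[u]/x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are by induction on $t$. In part 2, the case $t=x$ uses part 1 and $a\{[u]/x\}=a$. The cases of products and applications use $[v\{u/x\}]=[v]\{[u]/x\}$, and the side condition for applications is an equality of marks, which substitution preserves.
\end{proof}

\begin{proposition}[Subject reduction for marked terms]\label{prop:marked-sr}
If $\ty_\Delta(t)$ is defined and $t\longrightarrow t'$, then $\ty_\Delta(t')=\ty_\Delta(t)$.
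\end{proposition}
\begin{proof}
By induction on the position of the redex. Steps below the root follow from the induction hypothesis and the invariance of $[-]$. Two cases remain.

\textbf{Case $\beta$}: Let $t=(\lambda x^a.v)\,u$ and $b=\ty_{\Delta,x:a}(v)$. Then $\ty_\Delta(u)=a$ and $\ty_\Delta(t)=b\{[u]/x\}$. By Lemma~\ref{lem:marked-basic}(2) this is also the type of $v\{u/x\}$.

\textbf{Case $\eta$}: Let $t=\lambda x^a.v\,x$, with $x\notin\FV(v)\cup\FV(\Delta)$. Since $v\,x$ has a type, $\ty_{\Delta,x:a}(v)=\Pi y:a.b$ for some $b$, and $\ty_\Delta(t)=\Pi x:a.b\{x/y\}$. By Lemma~\ref{lem:marked-basic}(1), $\ty_\Delta(v)=\Pi y:a.b$ and $x$ is not free in this mark. The two types thus differ only by the name of their bound variable.
\end{proof}

\subsection{Proof of confluence}

\begin{theorem}[Confluence]\label{thm:confluence}
Reduction is confluent on typed marked terms. In particular, if $t\join u\join v$ and $u$ is typed, then $t\join v$.
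\end{theorem}
\begin{proof}
Typed terms are closed under reduction by Proposition~\ref{prop:marked-sr}. By the Hindley--Rosen lemma~\cite[Section~3.3]{barendregt}, it is enough to show that on these terms $\beta$ and $\eta$ are each confluent, and that they commute.

For $\beta$, let $\Rightarrow$ be the usual parallel reduction, whose rule for abstractions keeps the mark. If $t\Rightarrow t'$ and $u\Rightarrow u'$, then $t\{u/x\}\Rightarrow t'\{u'/x\}$ by induction on $t\Rightarrow t'$, using $[u]=[u']$ for the marks. It follows in the usual way that every parallel reduct of $t$ parallel-reduces to the complete development of $t$, so $\Rightarrow$ has the diamond property.

For $\eta$, two distinct redexes are either disjoint, or one lies in the subterm $v$ of the other one $\lambda x^a.v\,x$. Reduction creates no free variables, so the peak closes with at most one step on each side.

For commutation, it suffices to show that if $t\longrightarrow_\beta t_1$ and $t\longrightarrow_\eta t_2$, then there is $t_3$ with $t_1\longrightarrow_\eta^*t_3$ such that $t_2$ reaches $t_3$ in at most one $\beta$ step~\cite[Section~3.3]{barendregt}. This is clear for disjoint redexes. If the $\eta$ redex lies in the body or in the argument of the $\beta$ redex, it follows from the compatibility of reduction with substitution. If the $\beta$ redex lies in the subterm $v$ of $\lambda x^a.v\,x$, the two steps can be done in either order. There are two overlaps left.

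\textbf{Case $(\lambda x^a.v\,x)\,u$}: Both steps give $v\,u$.

\textbf{Case $\lambda x^a.(\lambda y^b.v)\,x$}: The steps give $\lambda x^a.v\{x/y\}$ and $\lambda y^b.v$. The application $(\lambda y^b.v)\,x$ is typed with $x$ of type $a$, so $a=b$. As $x$ is not free in $\lambda y^b.v$, the two results are the same marked term.
\end{proof}

\begin{remark}
For raw terms, the last case only gives two convertible annotations. One must then find a common reduct for them, and this is where the proof of~\cite{geuvers92} needs normalization. Here the two marks are already equal.
\end{remark}

\section{The encoding and its soundness}
\label{sec:soundness}

Fix an arbitrary PTS. For a raw term $M$, let $[M]$ be the mark represented by $|M|$ with all sorts replaced by $\star$. We apply $[-]$ to contexts pointwise. By Lemma~\ref{lem:erasure}, $M\equiv N$ implies $[M]=[N]$. The encoding of raw terms as marked terms is
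\begin{align*}
\trans{x}&=x & \trans{\Pi x:A.B}&=\Pi x:\trans A.\trans B & \trans{M\,N}&=\trans M\,\trans N\\
\trans{s}&=\star & \trans{\lambda x:A.M}&=\lambda x^{[A]}.\trans M .
\end{align*}
An induction on $M$ gives $[\trans M]=[M]$ and $\trans{M\{N/x\}}=\trans M\{\trans N/x\}$.

\begin{theorem}[Soundness]\label{thm:soundness}~
\begin{enumerate}
\item If $\Gamma\vu M:A$, then $\ty_{[\Gamma]}(\trans M)=[A]$.
\item If $\Gamma\vt M=N:A$, then $\trans M\join\trans N$.
\item If $\Gamma\vt x:B$ and $x:A\in\Gamma$, then $\trans A\join\trans B$ and $\trans B$ is typed.
\end{enumerate}
\end{theorem}
\begin{proof}
Each part is by induction on the derivation.
\begin{enumerate}
\item Each typing rule of Figure~\ref{fig:common} corresponds to an equation defining $\ty$, and conversion does not change $[A]$.
\item The rules $\beta$ and $\eta$ are sent to one reduction step. Reflexivity, symmetry, conversion and the congruences for products and applications are immediate. In the congruence for abstractions, $\trans A\join\trans{A'}$ implies $[A]=[A']$, so the two abstractions have the same mark and joinable bodies. For transitivity, the encoding of the middle term is typed by Proposition~\ref{prop:inclusions}(1) and part 1, so Theorem~\ref{thm:confluence} applies.
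\item The derivation consists of the variable rule followed by conversions. The type $A$ and each type obtained by conversion have a sort in $\vu$, so their encodings are typed. We conclude by part 2 and Theorem~\ref{thm:confluence}.\qedhere
\end{enumerate}
\end{proof}

\section{The looping term}
\label{sec:loop}

We say that a PTS \textit{contains $\lambda U^-$} if it has sorts $*,\square,\triangle$, not necessarily distinct, with the axioms $(*,\square)$, $(\square,\triangle)$ and the rules
\[
(*,*,*)\qquad(\square,*,*)\qquad(\square,\square,\square)\qquad(\triangle,\square,\square).
\]
One example is $\lambda{*}$, which has a single sort, the axiom $(*,*)$ and the rule $(*,*,*)$. We fix such a PTS for this section, and let $\Gamma_0$ be the context $A:*,\,f:A\to A$.

\subsection{Definition}

Write $\wp X$ for $X\to *$. Hurkens' universe~\cite{hurkens} and its constructor are
\begin{align*}
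U&=\Pi X:\square.(\wp\wp X\to X)\to\wp\wp X\\
\tau&=\lambda\varphi:\wp\wp U.\lambda X:\square.\lambda g:\wp\wp X\to X.\lambda p:\wp X.\varphi\,(\lambda y:U.p\,(g\,(y\,X\,g))),
\end{align*}
with $\vb U:\square$ and $\vb\tau:\wp\wp U\to U$. For a term $N$ we use the abbreviations
\[
\sigma N=N\,U\,\tau\qquad
\delta N=\tau\,(\sigma N)\qquad
N\circ\delta^n=\lambda y:U.N\,(\delta^ny)\qquad
N^+=\lambda p:\wp U.N\,(p\circ\delta).
\]
Unfolding $\tau$ gives
\begin{equation}\label{eq:sigma}
\sigma(\tau\,\varphi)\,p\equiv_\beta\varphi\,(p\circ\delta),
\qquad\text{and in particular}\qquad
\sigma(\delta x)\,p\equiv_\beta\sigma x\,(p\circ\delta).
\end{equation}
We now set
\begin{align*}
I&=\lambda p:\wp U.\Pi x:U.\sigma x\,p\to p\,x & c&=\tau\,I\\
W(N)&=\Pi p:\wp U.\sigma N\,p\to p\,(\delta N) & E&=\lambda x:U.W(x)\to A\\
R_0&=\lambda p:\wp U.\lambda h:I\,p.\,h\,c\,(\lambda x:U.h\,(\delta x)) & R_{n+1}&=R_n^+\\
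L&=\lambda x:U.\lambda m:\sigma x\,E.\lambda r:W(x).\,f\,(r\,E\,m\,r^+) & T&=R_0\,E\,L\,R_1 .
\end{align*}

The next result is essentially that of~\cite{bc}. We check it for our version of the term.

\begin{proposition}\label{prop:fix}
We have $\Gamma_0\vb T:A$ and $T\equiv f\,T$.
\end{proposition}
\begin{proof}
We have $I:\wp\wp U$, $c:U$ and $E:\wp U$. If $h:I\,p$, then $\lambda x:U.h\,(\delta x)$ has type $\Pi x:U.\sigma(\delta x)\,p\to p\,(\delta x)$. By~\eqref{eq:sigma} this type is $\beta$-convertible to $I\,(p\circ\delta)$, and so to $\sigma c\,p$. Hence $R_0:\Pi p:\wp U.I\,p\to p\,c$, and by~\eqref{eq:sigma} again $R_1:W(c)$. If $r:W(x)$ and $m:\sigma x\,E$, then $r\,E\,m:W(\delta x)\to A$, and $r^+:W(\delta x)$ by~\eqref{eq:sigma}. Hence $L:I\,E$, so $R_0\,E\,L:W(c)\to A$ and $T:A$.

The variable $p$ bound at the top of $R_0$ and the variable $x$ bound at the top of $L$ occur only in annotations. By Lemma~\ref{lem:erasure} we get $R_1\equiv R_0$ and $\lambda x:U.L\,(\delta x)\equiv L$. Therefore
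\[
T\equiv L\,c\,(\lambda x:U.L\,(\delta x))\,R_1\equiv L\,c\,L\,R_0\equiv f\,(R_0\,E\,L\,R_1)=f\,T.\qedhere
\]
\end{proof}

The conversion $R_1\equiv R_0$ used here relates terms of different types. Marked terms detect this.

\begin{lemma}\label{lem:counter}
For no $n\geq0$ do we have $\trans{R_n}\join\trans{R_{n+1}}$.
\end{lemma}
\begin{proof}
By induction on $n$,
\[
\vu R_n:\Pi p:\wp U.\bigl(\Pi x:U.\sigma x\,(p\circ\delta^n)\to p\,(\delta^nx)\bigr)\to p\,(\delta^nc).
\]
If $\trans{R_n}\join\trans{R_{n+1}}$, then by Theorem~\ref{thm:soundness}(1) and Proposition~\ref{prop:marked-sr} their types have the same mark. Comparing components gives $[\delta^nx]=[\delta^{n+1}x]$ for a variable $x$. We refute this equality by induction on $n$.

Iterating~\eqref{eq:sigma} gives $\sigma(\delta^nx)\,p\equiv\sigma x\,(p\circ\delta^n)$. So, for fresh variables $X,g,p$,
\begin{equation}\label{eq:delta}
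(\delta^{n+1}x)\,X\,g\,p\;\equiv\;x\,U\,\tau\,\bigl(\lambda y:U.p\,(g\,((\delta^ny)\,X\,g))\bigr).
\end{equation}
If $[x]=[\delta x]$, comparing $x\,X\,g\,p$ with~\eqref{eq:delta} gives $[X]=[U]$, which equates a variable and a product. If $[\delta^{n+1}x]=[\delta^{n+2}x]$, comparing the last arguments in~\eqref{eq:delta} gives $[(\delta^ny)\,X\,g]=[(\delta^{n+1}y)\,X\,g]$. Abstracting over $X,g$ and using $\eta$, we get $[\delta^ny]=[\delta^{n+1}y]$, against the induction hypothesis.
\end{proof}

\subsection{Real and administrative redexes}

We now describe all reducts of $\trans T$. For the rest of this section we work only with marked terms, and omit the brackets $\trans{-}$.

We divide the variables into two infinite classes, and rename bound variables only within their class. The variables $f,h,m,r$ of $T$ are \textit{control} variables, and all its other variables are \textit{data} variables. A redex is \textit{real} if its abstraction binds a control variable, and \textit{administrative} otherwise. A marked term is \textit{inert} if it has no free or bound control variable. Inert terms are closed under reduction and under substitution of inert terms for data variables.

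Administrative redexes may be postponed for arbitrarily long, so they can pile up. To keep track of them we sort terms by arity: in the following grammar, a term in $\sZ^1$ expects one inert argument, and a term in $\sZ^0$ has received it.

\begin{definition}
Let $\sK$ be the set of reducts of $r^+$. For each symbol $\sZ\in\{\sh,\sr,\sR,\sL\}$, the sets $\sZ^0$ and $\sZ^1$ are generated by the productions
\[
\sZ^1::=\lambda x.\sZ^0\qquad\qquad\sZ^0::=\sZ^1\,C,
\]
where $x$ is a data variable and $C$ is inert, together with the four base productions
\[
\sh^1::=h\qquad\sr^1::=r\qquad
\sR^0::=\lambda h.\sh^0\,\sh^1\qquad
\sL^0::=\lambda m.\lambda r.f\,(\sr^0\,m\,\sK).
\]
We also define
\[
\sG::=\sR^0\,\sL^1\;\mid\;\sL^0\,\sL^1\;\mid\;\lambda r.f\,(\sr^0\,\sL^1\,\sK).
\]
The omitted marks are arbitrary marks without free control variables.
\end{definition}

By inspection, $R_n\in\sR^1$ for every $n$, $L\in\sL^1$ and $R_0\,E\,L\in\sG$.

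\begin{lemma}[Closure]\label{lem:closure}~
\begin{enumerate}
\item Each $\sZ^i$ is closed under substitution of inert terms for data variables.
\item If $t\in\sh^i$ and $u\in\sL^1$, then $t\{u/h\}\in\sL^i$. If $t\in\sr^i$ and $u\in\sR^1$, then $t\{u/r\}\in\sR^i$.
\item Each $\sZ^i$ is closed under reduction.
\item $\sG$ is closed under reduction.
\end{enumerate}
\end{lemma}
\begin{proof}~
\begin{enumerate}
\item By induction on the grammar. The members of $\sK$ are unaffected, as they have no free data variable.
\item By induction on the grammar. Inert terms and marks are unaffected.
\item By induction on the grammar. Steps inside an inert term or a member of $\sK$ preserve the grammar, and steps inside a member of some $\sZ^i$ are covered by the induction hypothesis. It remains to examine the constructors displayed in each production.

A term in $\sZ^1\,C$ is a redex only if it is $(\lambda x.t)\,C$ with $t\in\sZ^0$, and then its contractum is in $\sZ^0$ by part 1. A term in $\lambda x.\sZ^0$ is a redex only if its body is an application. The base productions of arity $0$ are abstractions, so this body is $t\,x$ with $t\in\sZ^1$, and the contractum is $t$.

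No constructor displayed in a base production is a redex. Indeed, the members of $\sh^0$ and $\sr^0$ are applications, so no displayed application has an abstraction on its left. The abstraction $\lambda h$ is not an $\eta$ redex because $h$ is free in every member of $\sh^0$. The body of $\lambda m$ is an abstraction, and in the body of $\lambda r$ the argument of $f$ is not a variable.
\item Steps inside the components preserve $\sG$, by part 3 and the definition of $\sK$. As in part 3, no constructor displayed in the third production is a redex. A term in $\sR^0\,\sL^1$ is a redex only if its left part comes from the base production, and by part 2 its contractum is in $\sL^0\,\sL^1$. Likewise, a redex in $\sL^0\,\sL^1$ substitutes its argument for $m$, which gives a term of the third form.\qedhere
\end{enumerate}
\end{proof}

The next proposition says that, in whatever order we reduce, the last argument of the loop counts the occurrences of $f$ produced so far.

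\begin{proposition}[Reducts of $T$]\label{prop:reducts}
Every reduct of $T$ has the form $f^k(G\,Q)$, where $k\geq0$, $G\in\sG$ and $Q$ is a reduct of $R_{k+1}$.
\end{proposition}
\begin{proof}
The term $T$ has this form with $k=0$. Consider a step from $f^k(G\,Q)$. If it is inside $Q$ there is nothing to prove, and if it is inside $G$ we use Lemma~\ref{lem:closure}(4). Otherwise it contracts $G\,Q$. Then $G=\lambda r.f\,(t\,u\,v)$ with $t\in\sr^0$, $u\in\sL^1$ and $v\in\sK$. Since $r$ is not free in $u$, the result is
\[
f^{k+1}\bigl((t\{Q/r\}\,u)\;v\{Q/r\}\bigr).
\]
We have $Q\in\sR^1$ by Lemma~\ref{lem:closure}(3), so $t\{Q/r\}\,u\in\sR^0\,\sL^1\subseteq\sG$ by Lemma~\ref{lem:closure}(2). Finally, $v\{Q/r\}$ is a reduct of $r^+\{R_{k+1}/r\}=R_{k+2}$.
\end{proof}

\begin{theorem}[Separation]\label{thm:separation}
The marked terms $\trans T$ and $\trans{f\,T}$ have no common reduct.
\end{theorem}
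\begin{proof}
By Proposition~\ref{prop:reducts}, a common reduct can be written both as $f^k(G\,Q)$ and as $f\,(f^j(G'\,Q'))$, where $G,G'\in\sG$, $Q$ is a reduct of $R_{k+1}$ and $Q'$ is a reduct of $R_{j+1}$. The variable $f$ is not in $\sG$, so $k=j+1$ and $Q=Q'$. Hence $R_{j+1}\join R_{j+2}$, which contradicts Lemma~\ref{lem:counter}.
\end{proof}

\section{Failure of equivalence and conservativity}
\label{sec:equivalence}

We can now answer the first question. We begin with (E2).

\begin{theorem}[Conversion is not always typable]\label{thm:equality}
In every PTS containing $\lambda U^-$, we have $\Gamma_0\vt T:A$, $\Gamma_0\vt f\,T:A$ and $T\equiv f\,T$, but $\Gamma_0\vt T=f\,T:A$ is not derivable. In particular (E2) fails.
\end{theorem}
\begin{proof}
The positive statements follow from Propositions~\ref{prop:fix} and~\ref{prop:inclusions}. The negative one follows from Theorems~\ref{thm:soundness}(2) and~\ref{thm:separation}.
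\end{proof}

When types may depend on $T$, the difference also shows in the typing judgment.

\begin{theorem}[The presentations type different terms]\label{thm:typing}
In $\lambda{*}$, the context
\[
\Gamma_1=\Gamma_0,\;P:A\to *,\;e:P\,T,\;e':P\,(f\,T)\to A
\]
is well formed in both presentations. We have $\Gamma_1\vu e'\,e:A$, but $e'\,e$ has no type in $\Gamma_1$ for $\vt$. In particular (E1) fails.
\end{theorem}
\begin{proof}
The context is well formed for $\vb$, hence in both presentations, and $\Gamma_1\vu e'\,e:A$ because $P\,T\equiv P\,(f\,T)$.

A typed derivation for $e'\,e$ would end with the application rule followed by conversions. It would thus give $\Gamma_1\vt e':\Pi x:B.C$ and $\Gamma_1\vt e:B$ for some $B,C$. Reduction acts separately on the two components of a product, so Theorem~\ref{thm:soundness}(3) yields $\trans{P\,(f\,T)}\join\trans B\join\trans{P\,T}$ with $\trans B$ typed. By Theorem~\ref{thm:confluence} the two outer terms are joinable. As $P$ is a variable, $\trans{f\,T}\join\trans T$, which contradicts Theorem~\ref{thm:separation}.
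\end{proof}

\begin{remark}
Enlarging conversion can only add typings. So no equivalence relation on raw terms that contains $\beta\eta$-reduction gives a presentation of $\lambda{*}$ equivalent to the typed one.
\end{remark}

One might still hope for conservativity, meaning that a type of the typed presentation which is inhabited in the untyped one is also inhabited in the typed one. This is trivially true of $\lambda{*}$, where all types are inhabited, but it fails once we add a sort of atomic propositions.

\begin{theorem}[Failure of conservativity]\label{thm:conservativity}
Extend $\lambda{*}$ with sorts $o,\kappa$, the axiom $(o,\kappa)$ and the rule $(*,\kappa,\kappa)$, and let $\Gamma_2=\Gamma_0,\,P:A\to o,\,e:P\,T$. Then $\Gamma_2\vt P\,(f\,T):o$, and this type is inhabited in $\Gamma_2$ for $\vu$ but not for $\vt$.
\end{theorem}
\begin{proof}
The type is well formed for $\vb$, and $e$ inhabits it for $\vu$. Suppose $\Gamma_2\vt M:P\,(f\,T)$. The same judgment then holds for $\vu$, and we apply inversion. As $P\,(f\,T)$ is convertible neither to a sort nor to a product, $M$ is an application or a variable.

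If $M$ is an application, some type convertible to $P\,(f\,T)$ has a sort $s_2$ which is the second component of a rule, so $s_2\in\{*,\kappa\}$. By Corollary~\ref{cor:shape}, $\Gamma_2\vu P\,N:s_2$ for some $N$. Inversion then gives $s_2=o$, a contradiction.

So $M$ is a variable, and only $e$ has a suitable type. Theorem~\ref{thm:soundness}(3) gives $\trans{P\,T}\join\trans{P\,(f\,T)}$, which again contradicts Theorem~\ref{thm:separation}.
\end{proof}

\section{Failure of strengthening and subject reduction}
\label{sec:sr}

We turn to the second question, which concerns only $\vu$. Recall that \textit{strengthening} says that $\Gamma,y:C,\Gamma'\vdash M:B$ implies $\Gamma,\Gamma'\vdash M:B$ when $y$ is not free in $\Gamma',M,B$.

We have seen that $\equiv$ relates terms of different types. Our plan is to make it relate two types of different sorts, in a system where the second sort is inhabited only in the presence of a certain variable $y$. A term can then need $y$ for its typing without mentioning it.

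\begin{definition}
The PTS $\mathcal P$ has the six sorts $*,\iota,\iota',o,\kappa,\kappa'$, with
\begin{align*}
\mathcal A&=\{(*,*),\;(\iota,\iota'),\;(o,\kappa),\;(\kappa,\kappa')\}\\
\mathcal R&=\{(*,*,*),\;(\kappa,\kappa,\kappa),\;(\iota',\kappa',*),\;(\kappa',o,*)\}.
\end{align*}
\end{definition}

This system is functional. Moreover, each rule is determined by its first component, and also by its second one. The third rule makes $\iota\to\kappa$ a type of sort $*$, at which we can take fixed points. The fourth allows abstraction over $\kappa$, provided that the type of the body has sort $o$.

\subsection{A term that needs an unused variable}

Take $\square=\triangle=*$ in Section~\ref{sec:loop}, and let $Y=\lambda A:*.\lambda f:A\to A.T$. By Proposition~\ref{prop:fix}, $Y$ has type $\Pi A:*.(A\to A)\to A$, and $Y\,B\,F\equiv F\,(Y\,B\,F)$ for all $B,F$. Define
\begin{align*}
D_*&=Y\,{*}\,(\lambda X:*.X\to *)\\
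D_y&=Y\,(\iota\to\kappa)\,(\lambda d:\iota\to\kappa.\lambda y':\iota.\,d\,y'\to o)\;y\\
\Omega(D)&=(\lambda x:D.x\,x)\,(\lambda x:D.x\,x).
\end{align*}
We have $\vu D_*:*$ with $D_*\equiv D_*\to *$, and $y:\iota\vu D_y:\kappa$ with $D_y\equiv D_y\to o$. The self-applications are therefore well typed, by the rules $(*,*,*)$ and $(\kappa,\kappa,\kappa)$ respectively. Writing $\Omega_*=\Omega(D_*)$ and $\Omega_y=\Omega(D_y)$, and using Lemma~\ref{lem:erasure}, we obtain
\begin{equation}\label{eq:omega}
\vu\Omega_*:*\qquad\qquad y:\iota\vu\Omega_y:o\qquad\qquad\Omega_*\equiv\Omega_y .
\end{equation}
Finally, let
\[
\Gamma_3=z:\Omega_*,\;q:\Omega_*\to\iota\to\kappa
\qquad\qquad
N_0=(\lambda w:\kappa.z)\,o .
\]

\begin{lemma}\label{lem:typable}
We have $\Gamma_3,y:\iota\vu N_0:\Omega_*$ and $\Gamma_3\vu\lambda y:\iota.q\,N_0\,y:\iota\to\kappa$.
\end{lemma}
\begin{proof}
In $\Gamma_3,y:\iota,w:\kappa$, conversion along~\eqref{eq:omega} gives $z:\Omega_y$. The rule $(\kappa',o,*)$ then gives $\lambda w:\kappa.z:\kappa\to\Omega_y$ in $\Gamma_3,y:\iota$. Hence $N_0:\Omega_y$, and we convert back to $\Omega_*$. It follows that $q\,N_0\,y:\kappa$, and we abstract over $y$ by the rule $(\iota',\kappa',*)$.
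\end{proof}

\subsection{Contexts without this variable}

We must now show that $N_0$ has no type when $y$ is absent. Because of~\eqref{eq:omega}, we cannot assume that convertible types have the same sort, so we first establish this for the types we need. The \textit{simple types} are the terms
\[
\rho::=o\mid w\mid\rho\to\rho,
\]
where $w$ is the variable bound in $N_0$. Distinct simple types are not convertible.

\begin{lemma}\label{lem:sorts}
Suppose $\Gamma\vu B:s$ and $w:\kappa\in\Gamma$. Then $B\not\equiv\iota'$. Moreover, $s=\iota'$ if $B\equiv\iota$, $s=\kappa'$ if $B\equiv\kappa$, and $s=\kappa$ if $B$ is convertible to a simple type.
\end{lemma}
\begin{proof}
If $B$ is convertible to a sort or to $w$, then by Corollary~\ref{cor:shape} this sort or variable has type $s$, and we conclude by inversion. For the other simple types we proceed by induction. If $B\equiv\rho\to\rho'$, Corollary~\ref{cor:shape} gives $\Gamma\vu\Pi x:B_1.B_2:s$ with $B_2\equiv\rho'$. By inversion there is a rule $(s_1,s_2,s)$ with $\Gamma,x:B_1\vu B_2:s_2$. The induction hypothesis gives $s_2=\kappa$, so $s=\kappa$.
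\end{proof}

Call a context \textit{plain} if it has the form $\Gamma_3,w:\kappa,x_1:\rho_1,\ldots,x_n:\rho_n$ with $\rho_1,\ldots,\rho_n$ simple types. We read simple types as Boolean formulas, with $o$ and $w$ false and $\to$ as implication.

\begin{lemma}\label{lem:plain}
Let $\Gamma$ be plain and $\Gamma\vu M:C$.
\begin{enumerate}
\item If $C\equiv\iota'$, then $M=\iota$.
\item $C\not\equiv\iota$.
\item If $C\equiv\kappa$, then $M$ is a simple type.
\item If $C\equiv\rho$ for a simple type $\rho$, and $\rho_1,\ldots,\rho_n$ are true, then $\rho$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
The only reduct of $|\Omega_*|$ is itself, so $\Omega_*$ is not convertible to a rigid term. Hence the types of $z$ and $q$ are convertible neither to a sort nor to a simple type, and in all four parts $M$ is different from $z$ and $q$. We prove the parts in order, by inversion. When $M$ is a product, an abstraction or an application $N\,N'$, we use the names $A,B,N,N',s_1,s_2,s_3$ of Proposition~\ref{prop:basic}. In the first three parts $M$ cannot be an abstraction, since $C$ is convertible to a sort.

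\textbf{Part 1}: No variable has a type convertible to $\iota'$, and no rule ends with $\iota'$. An application would give $\Gamma\vu B\{N'/x\}:s_2$ with $B\{N'/x\}\equiv\iota'$, against Lemma~\ref{lem:sorts}. So $M$ is a sort, and it is $\iota$.

\textbf{Part 2}: Suppose $C\equiv\iota$. No variable has such a type, and no axiom or rule ends with $\iota$. For an application, Lemma~\ref{lem:sorts} gives $s_2=\iota'$, but no rule has this second component.

\textbf{Part 3}: By induction on $M$. If $M$ is a variable it is $w$, and if it is a sort it is $o$. If $M=\Pi x:A.B$, the rule is $(\kappa,\kappa,\kappa)$. Then $A$ is simple by the induction hypothesis, so $\Gamma,x:A$ is plain, so $B$ is simple too and $M=A\to B$. If $M=N\,N'$, Lemma~\ref{lem:sorts} gives $s_2=\kappa'$, so $s_1=\iota'$. By part 1 we have $A=\iota$, and $\Gamma\vu N':A$ contradicts part 2.

\textbf{Part 4}: By induction on $M$. No axiom or rule ends with $o$, so $M$ is neither a sort nor a product. If $M$ is a variable, it is some $x_i$ and $\rho=\rho_i$.

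If $M=\lambda x:A.N$, then $\rho=\rho'\to\rho''$ with $A\equiv\rho'$ and $B\equiv\rho''$. Lemma~\ref{lem:sorts} gives $s_2=\kappa$, so $s_1=\kappa$. By part 3, $A$ is simple, hence equal to $\rho'$, and $\Gamma,x:A$ is plain. If $\rho'$ is true, the induction hypothesis for $N$ shows that $\rho''$ is true. So $\rho$ is true.

If $M=N\,N'$, Lemma~\ref{lem:sorts} applied to $B\{N'/x\}$ gives $s_2=\kappa$, so $s_1=\kappa$. By part 3, first $A$ and then $B$ is simple. In particular $x\notin\FV(B)$ and $B=\rho$. The induction hypothesis shows that $A\to\rho$ and $A$ are true, so $\rho$ is true.
\end{proof}

\begin{theorem}[Failure of strengthening and subject reduction]\label{thm:sr}
In the untyped presentation of the functional PTS $\mathcal P$, the following hold.
\begin{enumerate}
\item Strengthening fails: $\Gamma_3,y:\iota\vu N_0:\Omega_*$ and $y$ is free neither in $N_0$ nor in $\Omega_*$, but $N_0$ has no type in $\Gamma_3$.
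\item Subject reduction for $\eta$ fails: the closed term
\[
\lambda z:\Omega_*.\,\lambda q:\Omega_*\to\iota\to\kappa.\,\lambda y:\iota.\,q\,N_0\,y
\]
is typable, but its $\eta$-reduct $\lambda z:\Omega_*.\,\lambda q:\Omega_*\to\iota\to\kappa.\,q\,N_0$ has no type in the empty context.
\end{enumerate}
\end{theorem}
\begin{proof}
The two typings follow from Lemma~\ref{lem:typable}, using the rule $(*,*,*)$ to abstract over $q$ and $z$.

Suppose that $N_0$ has a type in $\Gamma_3$. Then so does $\lambda w:\kappa.z$, and inversion gives a rule $(s_1,s_2,s_3)$ and a term $B$ with $\Gamma_3\vu\kappa:s_1$ and $\Gamma_3,w:\kappa\vu B:s_2$. We must have $s_1=\kappa'$, so $s_2=o$. By Lemma~\ref{lem:plain}(4) with $n=0$, the formula $o$ is true, a contradiction. This proves part 1. By inversion, a type for the reduct in part 2 would give a type for $N_0$ in $\Gamma_3$.
\end{proof}

\begin{remark}
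The non-equivalence of Theorem~\ref{thm:typing} is not a consequence of this second failure. In $\lambda{*}$ strengthening does hold, because an unused variable $y:C$ can be replaced by $Y\,C\,(\lambda x:C.x)$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The theorem of Adams, Siles and Herbelin does not extend to $\eta$, and Geuvers' results on strengthening and subject reduction do not extend to all functional systems. In particular, the two presentations of $*:*$ with $\eta$ are different type theories, as expected in~\cite{carneiro}. In both counterexamples, untyped conversion identifies terms that differ only in their annotations but do not have the same type. By treating steps in annotations as hidden and separating real redexes from administrative ones, we could reason about typed equality without normalizing any term.

Several questions remain. Theorem~\ref{thm:equality} shows that the combinator $Y$ built from Hurkens' paradox is not a fixed point combinator for typed equality, but we have not decided whether $\lambda{*}$ has another one, either for this equality or for $\beta$ alone. We also do not know whether judgmentally equal terms always have a common reduct as raw terms, rather than as marked ones. Finally, it would be interesting to know whether the converse of Theorem~\ref{thm:soundness}(2) holds in $\lambda{*}$ for terms of the same type. If so, joinability of marked terms would characterize its typed equality by rewriting.

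\end{document}
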